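\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}:\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{result}[theorem]{Main result}
\numberwithin{equation}{section}

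\begin{document}

\title{Spinodal decomposition and macroscopic limit of\\ forward-backward diffusion lattices with unstable initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lattice regularization of a forward-backward diffusion equation with general bistable nonlinearity in any dimension, and we allow the initial data to lie in the spinodal region. For every continuous profile with a small random perturbation, we prove that spinodal decomposition takes a microscopic time that does not depend on the number of particles. Along subsequences, the lattice solutions converge to mixtures of the two stable phases which solve a hysteretic Stefan problem with a deterministic initial phase fraction. The main tool is a phase-space volume inequality, obtained by reading each backward diffusing particle backward in time.
\end{abstract}

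{\small\noindent Keywords: \emph{spinodal decomposition, ill-posed diffusion equations, random initial data, hysteresis}\\
MSC (2020): 34A33, 35R25, 37L60, 74N30, 82C26}

{\scriptsize\tableofcontents}

\section{Introduction}

A conserved quantity that diffuses along the gradient of its chemical potential obeys
\begin{equation}\label{pde}
\partial_\tau U=\Delta P,\qquad P=\Phi'(U).
\end{equation}
For a double-well potential $\Phi$ this equation is backward parabolic in the \emph{spinodal region} $\{\Phi''<0\}$, so solutions have to be selected by a regularization. Common choices are the Cahn--Hilliard equation, the viscous equation $\partial_\tau U=\Delta P+\eps^2\Delta\partial_\tau U$, and the lattice
\begin{equation}\label{lattice}
\dot u_j=\Delta p_j:=\sum_{i\sim j}(p_i-p_j),\qquad p_j=\Phi'(u_j),
\end{equation}
where the sum runs over the neighbors of $j$. This paper concerns the lattice. We pose it on $(\Z/N\Z)^d$, set $\eps=1/N$, and define spatially piecewise constant functions on the unit torus $\T^d$ by
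\[
U_\eps(\eps^2t,\eps j)=u_j(t),\qquad P_\eps(\eps^2t,\eps j)=p_j(t).
\]
The macroscopic variables are $\tau=\eps^2t$ and $\xi=\eps j$.

The expected limit of both the lattice and the viscous equation is a Stefan problem with hysteresis, in which a phase can only be invaded when $P$ reaches the end of the corresponding stable branch of $\Phi'$. This picture goes back to Plotnikov \cite{Plo94} and Evans and Portilheiro \cite{EP04}; see also \cite{MTT09,Sma10,HJ24}. Helmers and Herrmann derived it from the one-dimensional lattice for bilinear \cite{HH13} and trilinear \cite{HH18} functions $\Phi'$. Their initial data have a single interface and avoid the spinodal region.

Much less is known for data inside that region, although these are the data for which \eqref{pde} is ill-posed. Simulations show that the particles quickly split into a fine mixture of the stable phases \cite[\S2.1]{HH13}, and the analogous behavior is expected for generic solutions of the viscous equation \cite{LM12}. Helmers and Herrmann name two open problems in \cite[\S1.2]{HH18}. The first is to show that this \emph{spinodal decomposition} is sufficiently fast, and the second is to find the flow rule for irregular mixtures.

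The existing theory does not settle these problems. Plotnikov's Young measures may charge the unstable branch, and his entropy conditions do not give uniqueness for spinodal data \cite{Ter14}. Bellettini, Geldhauser and Novaga \cite{BGN13}, following \cite{GN11}, treat spinodal profiles in one dimension through specially prepared approximations and find that the limit depends on the preparation. The classical results on spinodal decomposition in the Cahn--Hilliard equation \cite{Gra93,MPW00} describe how most solutions leave one homogeneous equilibrium. The lattice, however, is a gradient flow with exponentially many saddle points, and a solution that leaves one of them may approach another. In general, gradient descent with random initial data can need a time that is exponential in the dimension to pass its saddles \cite{Du17}.

We solve both problems for randomly perturbed continuous profiles. Some genericity is necessary, since constant spinodal states are equilibria. The following hypothesis is in force throughout and covers the cubic $\Phi'(u)=u^3-u$.

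\begin{assumption}[Bistable nonlinearity]\label{ass:phi}
We have $\Phi'\in C^2(\R)$ and $\Phi'(\pm\infty)=\pm\infty$. There are $u_-<u_+$ such that $\Phi''<0$ on $(u_-,u_+)$, $\Phi''>0$ outside $[u_-,u_+]$, and $\Phi'''(u_\pm)\ne0$.
\end{assumption}

We write $p_+:=\Phi'(u_-)>p_-:=\Phi'(u_+)$ for the critical values and set
\[
\Theta_-:=(-\infty,u_-],\qquad \Theta_0:=(u_-,u_+),\qquad \Theta_+:=[u_+,\infty),
\]
\[
I_*:=[u_-,u_+],\qquad I_{**}:=[v_-,v_+]:=(\Phi')^{-1}\big([p_-,p_+]\big).
\]
The inverses of $\Phi'$ on $\Theta_-,\Theta_0,\Theta_+$ are $s_-,s_0,s_+$. Distances on $\Z^d$ and $\T^d$ are measured in the maximum norm.

\subsection{Overview of the key mechanisms}

Suppose first that all initial values lie in $I_{**}$, an interval that contains the spinodal region in its interior. Each particle then diffuses backwards until its exit time $t_j$ and forwards afterwards. Seen from $t_j$, both parts of its trajectory are stable. This suggests using the exit times, rather than the initial values, as coordinates on the space of solutions.

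These coordinates turn out to be global. Their Jacobian is governed by a random walk in space-time which moves towards the past on spinodal particles and towards the future on stable ones. The rates of this walk depend on the unknown solution, but its spatial steps are those of the simple random walk. We can therefore bound the Jacobian from below by effective conductances of the graph. It follows that slowly decomposing initial data fill a very small volume. No information about individual saddle points is needed.

For general profiles there are also moving interfaces, which push particles back into the spinodal region. This requires values of $p$ outside $[p_-,p_+]$, and we show that such values cannot penetrate a mixture. Interfaces can thus consume the mixture created by the decomposition, but they cannot create another one.

\subsection{Main results and plan of the paper}

The first result holds on any graph and requires no independence.

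\begin{result}[Duration of the spinodal decomposition]\label{res:1}
Consider \eqref{lattice} on a connected graph with $n\ge2$ vertices and degrees at most $D$. Let $u(0)$ be a random vector in $I_{**}^n$ whose density is bounded by $e^{Hn}$, where $H\ge0$. Then for all $T,\kappa>0$ we have
\begin{align}
\frac1n\,\EE\,\#\{j:u_j(T)\in\Theta_0\}&\le\frac1n+2\Big(\frac{H+C}{\log(1+T)}\Big)^{1/5},\label{tail}\\
\frac1{nT}\int_0^T\EE\,\#\{j:\Phi''(u_j(t))\le-\kappa\}\,dt&\le\frac1n+3\Big(\frac{H+C+\log(1+T)}{\kappa T}\Big)^{1/2},\label{average}
\end{align}
where $C$ depends only on $\Phi$ and $D$.
\end{result}

On the torus with $T=\tau N^2$, estimate \eqref{average} shows that uniformly distributed perturbations of size $e^{-o(N^2)}$ already empty every compact part of $\Theta_0$ on the macroscopic scale. This is optimal: by Gronwall's lemma, a perturbation of size $e^{-H}$ of a constant spinodal state stays small for a time of order $H$.

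The second result admits arbitrary profiles, and hence moving interfaces.

\begin{assumption}[Perturbed macroscopic initial data]\label{ass:data}
We have $u_j(0)=U_\ini(\eps j)+\sigma\omega_j$ with $U_\ini\in C(\T^d)$. The $\omega_j$ are independent and identically distributed in $[-1,1]$, with mean zero and bounded density. The amplitude is independent of $N$ and satisfies $0<2\sigma<\min\{v_+-u_+,\,u_--v_-\}$.
\end{assumption}

\begin{result}[Macroscopic limit for arbitrary profiles]\label{res:2}
There is a continuous deterministic function $\Lambda_\sigma:\R\to[0,1]$, independent of $U_\ini$, such that under Assumption~\ref{ass:data} the following holds almost surely, for every $\tau_\fin<\infty$ and with $\lambda_\ini:=\Lambda_\sigma(U_\ini)$.
\begin{enumerate}
\item \emph{(fast and permanent decomposition)} For every integer $T\ge2$,
\begin{equation}\label{permanent}
\limsup_{N\to\infty}\ \sup_{T\le t\le\tau_\fin N^2}N^{-d}\,\#\{j:u_j(t)\in I_*\}\le C(\log T)^{-1/5},
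\end{equation}
where $C$ depends only on $\Phi$, $d$ and the law of $\sigma\omega_0$.

\item \emph{(hysteretic Stefan problem)} Every sequence $N\to\infty$ has a subsequence along which $P_\eps\to P$ strongly in $L^2((0,\tau_\fin)\times\T^d)$ and $U_\eps$ generates the Young measure
\begin{equation}\label{young}
\nu=(1-\lambda)\delta_{s_-(P)}+\lambda\delta_{s_+(P)}.
\end{equation}
Here $\nabla P\in L^2$, $\lambda=1$ where $P\ge p_+$, and $\lambda=0$ where $P\le p_-$. In the weak sense,
\begin{gather}
\partial_\tau U=\Delta P,\qquad U=(1-\lambda)s_-(P)+\lambda s_+(P),\qquad U(0)=U_\ini,\quad\lambda(0+)=\lambda_\ini,\label{limit}\\
\partial_\tau\lambda\le0\ \text{ on open sets where }P\le p_+,\qquad
\partial_\tau\lambda\ge0\ \text{ on open sets where }P\ge p_-,\label{flow}
\end{gather}
and the entropy inequalities \eqref{limitentropy} hold. Moreover,
\begin{equation}\label{threevalues}
\lambda(\tau,\xi)\in\{0,\ \lambda_\ini(\xi),\ 1\}\qquad\text{almost everywhere}.
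\end{equation}

\item \emph{(full convergence without moving interfaces)} If $U_\ini\pm\sigma$ take values in $I_{**}$, then $\lambda\equiv\lambda_\ini$, the limit is unique and deterministic, and the whole sequence converges.
\end{enumerate}
\end{result}

On a smooth interface, \eqref{limit} contains the Stefan condition. The rule \eqref{flow} says that a mixture is invaded at the same thresholds $p_\pm$ as a pure phase, whatever its microscopic pattern.

The function $\Lambda_\sigma$ is defined through the infinite lattice. We compute its limit as $\sigma\to0$ under an explicit condition, which for the cubic has the following consequence.

\begin{result}[Effective equation for the cubic]\label{res:3}
Let $\Phi'(u)=u^3-u$ and $|U_\ini|<1/\sqrt{12}$, so that the whole profile is spinodal. As $\sigma\to0$, the limits $U$ from Main result~\ref{res:2} converge in $L^2$ to the solution of the forward parabolic problem
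\[
\partial_\tau U=\Delta(2U-8U^3),\qquad U(0)=U_\ini .
\]
\end{result}

Several questions remain open. When interfaces move, we prove neither their regularity nor uniqueness for \eqref{limit}--\eqref{flow}, which is why subsequences appear. We do not treat noise of large amplitude or the viscous equation, and we do not expect the rate in \eqref{tail} to be optimal.

In \S\ref{sec:basic} we collect elementary facts. The core of the paper is \S\ref{sec:decomp}, where we prove the volume inequality and Main result~\ref{res:1} and construct $\Lambda_\sigma$. In \S\ref{sec:later} we control the phase transitions at later times by a deterministic argument, and in \S\ref{sec:limit} we pass to the limit.

\section{Elementary properties of the lattice}\label{sec:basic}

The facts in this section are standard; compare \cite{NCP91,GN11,HH18}.

\begin{lemma}[Invariant regions and locality]\label{lem:basic}
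On a graph of bounded degree, bounded initial data generate a unique global solution of \eqref{lattice}. Let $K$ be a compact interval that contains $I_{**}$ or is disjoint from $\Theta_0$.
\begin{enumerate}
\item If all $u_j$ start in $K$, they remain in $K$.
\item If all $u_j$ start in $I_{**}$, each of the conditions $u_j\le u_-$, $u_j<u_-$, $u_j\ge u_+$, $u_j>u_+$ persists once it holds.
\item Let $u,\tilde u$ be solutions with values in $K$, each on $\Z^d$ or on a torus with $N>2R+1$. If $|u_i(0)-\tilde u_i(0)|\le b$ for $|i-j|\le R$, then $|u_j(t)-\tilde u_j(t)|\le Ce^{Ct}(b+e^{-R})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\Phi'|_K$ by constants, so that Picard's theorem gives a global solution in $\ell^\infty$. With $K=[k_-,k_+]$ and $D_j$ the degree of $j$, we have
\[
D_j\big(\Phi'(k_-)-\Phi'(u_j)\big)\le\dot u_j\le D_j\big(\Phi'(k_+)-\Phi'(u_j)\big).
\]
Scalar comparison gives the first claim. It also gives the second, because for $K=I_{**}$ the upper bound vanishes at $u_-$ and the lower bound at $u_+$. Finally, $\delta_r:=\max_{|i-j|\le r}|u_i-\tilde u_i|$ satisfies $\delta_r(t)\le b+C\int_0^t\delta_{r+1}$ for $r<R$. We iterate this and use $(Ct)^R/R!\le e^{eCt-R}$.
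\end{proof}

We call $(\eta,G)$ an \emph{entropy pair} if $G$ is convex and $\eta'=G'\circ\Phi'$.

\begin{lemma}[Entropy inequalities]\label{lem:entropy}
Every entropy pair with $G\in C^1$ satisfies $\frac{d}{dt}\eta(u_j)\le\Delta G(p)_j$. Under Assumption~\ref{ass:data} we also have
\begin{equation}\label{dissipation}
\int_0^\infty\!\!\int_{\T^d}|\nabla_\eps P_\eps|^2\,d\xi\,d\tau\le C,
\end{equation}
where $\nabla_\eps$ denotes the difference gradient on $\eps\Z^d$.
\end{lemma}

\begin{proof}
Convexity gives $G'(p_j)(p_i-p_j)\le G(p_i)-G(p_j)$. For \eqref{dissipation} we integrate the identity $\frac d{dt}\sum_j\Phi(u_j)=-\sum_{\text{edges}}(p_i-p_j)^2$.
\end{proof}

\section{Analysis of the spinodal decomposition}\label{sec:decomp}

Up to the end of \S\ref{sec:exit} we work on a connected graph with $n\ge2$ vertices and degrees at most $D$.

\subsection{A linear forward-backward problem}

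Number the vertices by $1,\dots,n$. For each $j$, let $g^{(j)}$ be the function that is harmonic on $\{i<j\}$, equals $1$ at $j$, and vanishes on $\{i>j\}$. It takes values in $[0,1]$, and
\[
\cC_j:=-\Delta g^{(j)}_j=\sum_{i\sim j}\big(1-g_i^{(j)}\big)=\sum_{\text{edges}}|\nabla g^{(j)}|^2
\]
is the \emph{effective conductance} between $j$ and the later vertices. Note that $\cC_n=0$.

We use the Schur complement formula in the following form. Let $\mathcal M_A$ be an invertible principal submatrix of a matrix $\mathcal M$ and let $c\notin A$. Then
\begin{equation}\label{schur}
\frac{\det\mathcal M_{A\cup\{c\}}}{\det\mathcal M_A}=(\mathcal M\pi)(c),
\end{equation}
where $\pi(c)=1$, $\pi=0$ outside $A\cup\{c\}$, and $\mathcal M\pi=0$ on $A$.

\begin{lemma}[Few conductances are small]\label{lem:cond}
For every numbering we have $\cC_j\le D$ and $\prod_{j<n}\cC_j\ge1$. For every $L>0$, at most $1+2n/L$ vertices satisfy $\cC_j<1/L$.
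\end{lemma}

\begin{proof}
The first bound is clear. By \eqref{schur}, the product is the determinant of $-\Delta$ with the last vertex removed. By Kirchhoff's theorem this is the number of spanning trees.

The Cauchy--Schwarz inequality along a shortest path gives $\cC_j\ge1/\dist(j,\{i>j\})$ in the graph distance. Vertices with $\cC_j<1/L$ therefore have mutual distance larger than $L$. If there are at least two of them, the balls of radius $\lfloor L/2\rfloor$ around them are disjoint and each contains more than $L/2$ vertices.
\end{proof}

The next lemma is the key estimate. It requires no regularity of the coefficients. Expressing pivots by escape probabilities is familiar from the theory of random spanning trees \cite{Wil96,LP16}; here we apply this idea in space-time.

\begin{lemma}[Determinant estimate]\label{lem:det}
Let $0\le T_1\le\dots\le T_n\le T$. Let $a_j\in L^\infty(0,T)$ satisfy $a_j\le0$ on $(0,T_j)$ and $a_j\ge0$ on $(T_j,T)$. For solutions of $\dot w=\Delta(aw)$, the linear map $M:w(0)\mapsto(w_j(T_j))_j$ satisfies
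\[
|\det M|\ge\exp\Big(\sum_j\cC_j\int_0^{T_j}|a_j|\,dt\Big).
\]
\end{lemma}

\begin{proof}
\step{Time discretization}
Let $h=T/k$, $k_j=\lfloor T_j/h\rfloor$, and $\alpha_j^l=\int_{(l-1)h}^{lh}|a_j|\,dt$. We call a cell $(j,l)$ with $1\le l\le k$ \emph{backward} if $l\le k_j$, and \emph{forward} otherwise. For $w=(w^0,\dots,w^k)\in\R^{n(k+1)}$ we define
\[
x_j^l:=\begin{cases}-w_j^{l-1}&\text{in backward cells},\\ w_j^l&\text{in forward cells},\end{cases}
\qquad y_j:=w_j^{k_j},\qquad \mathcal R^l:=w^l-w^{l-1}-\Delta(\alpha^lx^l).
\]
The equations $\mathcal R=0$ form an Euler scheme for $\dot w=\Delta(aw)$ which is implicit in the forward cells. Its local error is $O(h^2)$, except in at most $n$ steps where it is $O(h)$. Hence the induced map $M_h:w^0\mapsto y$ converges to $M$ as $h\to0$.

\step{Space-time operator}
The pair $(x,y)$ is a signed permutation of $w$. In these variables $\mathcal R=\cL^{\mathsf T}x+\mathcal By$ for some matrix $\mathcal B$, where
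\[
(\cL\pi)(j,l)=\pi(j,l)-\pi(j,l\pm1)+\alpha_j^l\sum_{i\sim j}\big(\pi(j,l)-\pi(i,l)\big).
\]
The upper sign applies to forward cells and the lower sign to backward cells, and $\pi:=0$ for $l\in\{0,k+1\}$. Thus $-\cL$ generates a killed Markov chain on the cells, and killing can be reached from every cell. All principal submatrices of $\cL$ therefore have positive determinant and obey the maximum principle.

The map $w\mapsto(\mathcal R,y)$ has determinant $\pm\det\cL$. Let $\mathcal F$ be the set of forward cells. The map $w\mapsto(w^0,\mathcal R)$ is block triangular in $l$. In its $l$-th diagonal block, the columns of backward cells are unit vectors, and the remaining principal submatrix is the $l$-th diagonal block of $\cL_{\mathcal F}^{\mathsf T}$. Since $\cL_{\mathcal F}$ is block triangular as well, this map has determinant $\det\cL_{\mathcal F}$. Comparing the two maps gives
\begin{equation}\label{ratio}
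|\det M_h|=\det\cL\,/\det\cL_{\mathcal F}.
\end{equation}

\step{Lower bound for the pivots}
Starting from $\mathcal F$, we add the backward cells one at a time, in increasing order of $j$ and, for fixed $j$, in decreasing order of $l$. Let $c=(j,l)$ be the cell to be added, let $A$ be the set of cells already present, and let $\pi$ be as in \eqref{schur}. We compare $\pi$ with
\[
\bar\pi(i,l'):=g_i^{(j)}\quad\text{for }1\le l'\le k_j,\qquad\bar\pi(i,l'):=0\quad\text{otherwise}.
\]
We claim that $\cL\bar\pi\ge0$ at every $(i,l')\in A$. Recall that $k_1\le\dots\le k_n$.
\begin{itemize}
\item If $l'>k_j$, the cell is forward, since the backward cells in $A$ have $i\le j$. All terms in $\cL\bar\pi$ then vanish.
\item If $l'\le k_j$, then $i\le j$, since otherwise the cell would be backward and not yet added. The temporal difference is nonnegative, and so is the spatial term $-\alpha_i^{l'}\Delta g_i^{(j)}$.
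\end{itemize}
As $\bar\pi\ge\pi$ outside $A$, the maximum principle gives $\pi\le\bar\pi$. Moreover $\pi(j,l-1)=0$, because $(j,l-1)\notin A$. Consequently
\[
(\cL\pi)(c)\ge1+\alpha_j^l\sum_{i\sim j}\big(1-g_i^{(j)}\big)=1+\alpha_j^l\,\cC_j .
\]
By \eqref{schur} and \eqref{ratio} we obtain $|\det M_h|\ge\prod_j\prod_{l\le k_j}(1+\alpha_j^l\cC_j)$, and we let $h\to0$.
\end{proof}

\subsection{The volume inequality}

For $u(0)\in I_{**}^n$ we define the exit times and the accumulated instability by
\[
t_j:=\inf\{t\ge0:u_j(t)\notin\Theta_0\}\in[0,\infty],\qquad
A_j(T):=\int_0^{\min\{t_j,T\}}|\Phi''(u_j)|\,dt .
\]
By Lemma~\ref{lem:basic}, the particle $u_j$ stays in one stable phase after $t_j$. From now on, $\cC_j$ refers to the ordering of the vertices by increasing exit time, with ties broken by a fixed rule. It thus depends on $u(0)$.

For fixed $T>0$ we introduce the \emph{exit coordinates}
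\[
Y_j:=\begin{cases}
u_j(0)\in I_{**}\setminus\Theta_0&\text{if }t_j=0,\\
(\pm,t_j)&\text{if }0<t_j\le T\text{ and }u_j(t_j)=u_\pm,\\
u_j(T)\in\Theta_0&\text{if }t_j>T.
\end{cases}
\]
They take values in the disjoint union $\mathcal Y$ of $I_{**}$ and two copies of $(0,T]$. We equip $I_{**}$ with Lebesgue measure and the time intervals with $b\,dt$, where $b:=D(p_+-p_-)$ is an upper bound for $|\dot u_j|$.

\begin{theorem}[Volume inequality]\label{thm:volume}
For every $T>0$ and every measurable $F:\mathcal Y\to[0,\infty)$,
\[
\int_{I_{**}^n}\exp\Big(\sum_j\cC_jA_j(T)\Big)\prod_jF(Y_j)\;du(0)\le\Big(\int_{\mathcal Y}F\Big)^n .
\]
\end{theorem}

\begin{proof}
Write $T_j:=\min\{t_j,T\}$.

\step{Injectivity}
Let $u,\tilde u$ have the same exit coordinates, and set $w=u-\tilde u$ and $q=p-\tilde p$. At each time $t\le T$, the values $u_j$ and $\tilde u_j$ lie on the same branch of $\Phi'$. Hence $\sgn q_j=-\sgn w_j$ for $t<T_j$ and $\sgn q_j=\sgn w_j$ for $t>T_j$. We integrate Kato's inequality $\sum_j\sgn(q_j)\Delta q_j\le0$ over $(0,T)$ and find
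\[
\sum_j\big(|w_j(0)|+|w_j(T)|\big)\le2\sum_j|w_j(T_j)|=0 .
\]

\step{Generic data}
Let $\mathcal N$ be the set of data for which some particle lies in $\{u_\pm,v_\pm\}$ at time $0$ or $T$, or for which two particles lie in this set at a common time in $[0,T]$. The set $\mathcal N$ is closed. It is also null, since the backward flow represents it as a finite union of Lipschitz images of $(n-1)$-dimensional sets.

Outside $\mathcal N$, the neighbors of an exiting particle satisfy $p_-<p_i<p_+$, so $\dot u_j(t_j)\ne0$. By the implicit function theorem, $u(0)\mapsto Y$ is a $C^1$ map on $I_{**}^n\setminus\mathcal N$.

\step{Jacobian}
A variation $w$ of the solution satisfies $\dot w=\Delta(aw)$ with $a_j=\Phi''(u_j)$. The resulting variation of $Y_j$ is $-w_j(T_j)/\dot u_j(T_j)$ if $Y_j$ is an exit time, and $w_j(T_j)$ otherwise. With our measure on $\mathcal Y$, the Jacobian is therefore at least $|\det M|$. The claim follows from Lemma~\ref{lem:det} and the change of variables formula.
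\end{proof}

\subsection{Estimates for the exit times}\label{sec:exit}

\begin{proof}[Proof of Main result~\ref{res:1}]
Theorem~\ref{thm:volume} and Jensen's inequality give
\begin{equation}\label{jensen}
\frac1n\,\EE\sum_j\big(\cC_jA_j(T)+\log F(Y_j)\big)\le H+\log\int_{\mathcal Y}F .
\end{equation}

\step{Time averages}
For $F=1$, the right-hand side is at most $X:=H+C+\log(1+T)$. A particle with $\cC_j\ge1/L$ spends at most the time $L\,\cC_jA_j(T)/\kappa$ in $\{\Phi''\le-\kappa\}$. By Lemma~\ref{lem:cond}, the left-hand side of \eqref{average} is thus at most $1/n+2/L+LX/(\kappa T)$. Optimizing in $L$ proves \eqref{average}.

\step{Weights near the turning points}
Particles close to $u_\pm$ accumulate little instability, so we give them a large weight. Let $\bar a:=\max_{I_*}|\Phi''|$ and choose
\[
F=1\ \text{ on }I_{**}\setminus\Theta_0,\qquad F=(\bar a/|\Phi''|)^{1/2}\ \text{ on }\Theta_0,\qquad F(\pm,s)=(1+s)^{-2}.
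\]
By Assumption~\ref{ass:phi}, $\int F$ is bounded independently of the time horizon. For $t<t_j$ set $\beta_j(t):=\cC_jA_j(t)+\log F(u_j(t))\ge0$. Applying \eqref{jensen} with horizon $t\le T$ yields
\begin{equation}\label{beta}
\frac1n\,\EE\sum_{t_j>T}\beta_j(t)\le H+C+\frac2n\,\EE\sum_{t_j\le T}\log(1+t_j).
\end{equation}
If $t_j>T$ and $\cC_j>0$, then
\[
\int_0^Te^{-2\beta_j}\,dt=\frac1{\bar a}\int_0^T\dot A_j\,e^{-2\cC_jA_j}\,dt\le\frac1{2\bar a\,\cC_j}.
\]
By Jensen's inequality, the average of $\beta_j$ over $(0,T)$ is therefore at least $\frac12\log(2\bar a\,\cC_jT)$. Furthermore, Lemma~\ref{lem:cond} gives $\sum_{j\in J}\log\cC_j\ge-n\log D$ for every set $J$ that omits the last vertex.

\step{Differential inequality}
Put $\ell=\log(1+T)$ and $\vartheta(\ell):=\frac1n\EE\#\{j:t_j>T\}-\frac1n$. The last term in \eqref{beta} equals $2\int_0^\ell\vartheta-2\ell\vartheta(\ell)$. Averaging \eqref{beta} over $t$, we obtain
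\[
\tfrac52\,\ell\,\vartheta(\ell)\le V(\ell):=H'+2\int_0^\ell\vartheta\qquad\text{for }\ell\ge1,
\]
where $H':=H+C\ge1$. Hence $\ell^{-4/5}V(\ell)$ is nonincreasing on $[1,\infty)$. Since $V(H')\le3H'$, we get $\vartheta(\ell)\le\frac65(H'/\ell)^{1/5}$ for $\ell\ge H'$. For smaller $\ell$, estimate \eqref{tail} is trivial.
\end{proof}

Theorem~\ref{thm:volume} and \eqref{average} also hold for the trilinear law of \cite{HH18}, with the same proofs. Indeed, outside $\mathcal N$ each particle meets a corner of $\Phi'$ at most once, so the flow is still $C^1$ there.

\subsection{Selection of the phase fraction}

Let $\sigma$ and $\omega$ be as in Assumption~\ref{ass:data}. For $m\in\R$, we denote by $u^m$ the solution on $\Z^d$ with initial data $m+\sigma\omega_j$.

\begin{proposition}[Initial layer]\label{prop:layer}
The events $\{u_0^m(T)>u_+\}$ and $\{u_0^m(T)<u_-\}$ increase with $T$, and
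\begin{equation}\label{infinite}
\PP\big(u_0^m(T)\in I_*\big)\le C(\log T)^{-1/5}\qquad\text{for all }m\in\R,\ T\ge2 .
\end{equation}
The function $\Lambda_\sigma(m):=\lim_{T\to\infty}\PP(u_0^m(T)>u_+)$ is continuous. Under Assumption~\ref{ass:data}, almost surely,
\begin{equation}\label{lln}
\eps^d\sum_j\psi(\eps j)F\big(u_j(T)\big)\longrightarrow\int_{\T^d}\psi(\xi)\,\EE F\big(u_0^{U_\ini(\xi)}(T)\big)\,d\xi
\end{equation}
for all integers $T\ge0$ and all continuous $\psi$ and $F$.
\end{proposition}

\begin{proof}
\step{Infinite lattice}
The interval $[m-\sigma,m+\sigma]$ is disjoint from $I_*$ or contained in $I_{**}$. Lemma~\ref{lem:basic} gives the monotonicity in both cases, and \eqref{infinite} in the first.

In the second case we apply \eqref{tail} on tori with data $m+\sigma\omega_j$ and let $N\to\infty$. By translation invariance, locality and the openness of $\Theta_0$, this bounds $\PP(u_0^m(T/2)\in\Theta_0)$ by the right-hand side of \eqref{infinite}.

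If $u_0^m(T)\in I_*$ but $u_0^m(T/2)\notin\Theta_0$, the particle rests at $u_\pm$ during $[T/2,T]$. Then $p_0$ has the extreme value $p_\mp$ and $\Delta p_0=0$. The neighbors thus have the same value of $p$ and are at rest too. By induction the whole lattice is at rest, and by backward uniqueness $u_0^m(0)=u_\pm$. This has probability zero, so \eqref{infinite} follows.

We now have $\Lambda_\sigma(m)=\sup_T\PP(u_0^m(T)>u_+)$ and $1-\Lambda_\sigma(m)=\sup_T\PP(u_0^m(T)<u_-)$. Both functions are lower semicontinuous, so $\Lambda_\sigma$ is continuous.

\step{Law of large numbers}
By locality, $F(u_j(T))$ equals a fixed continuous function of $U_\ini(\eps j)$ and $(\omega_i)_{|i-j|\le R}$, up to an error that is uniformly small for large $R$ and $N$. The same function approximates $F(u_0^m(T))$. The corresponding averages have a finite range of dependence, so their centered fourth moments are $O(N^{-2d})$. The Borel--Cantelli lemma and separability give \eqref{lln}.
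\end{proof}

For small $\sigma$, the fastest growing mode is the checkerboard $(-1)^j:=(-1)^{j_1+\dots+j_d}$. We show that it determines the outcome whenever it carries both sublattices out of $I_*$. The division into a linear and a nonlinear stage follows the usual pattern for phase separation from small noise; see \cite{DOPT96,HLR23}.

\begin{proposition}[Checkerboard selection]\label{prop:half}
Let $m\in\Theta_0$ and suppose that $\Phi'(m+y)<\Phi'(m-y)$ for $0<y\le\max\{u_+-m,\,m-u_-\}$. Then $\Lambda_\sigma(m)\to\frac12$ as $\sigma\to0$.
\end{proposition}

\begin{proof}
Set $a=|\Phi''(m)|$, $\mu=4da$, $\ell=\log(1/\sigma)$ and $S(t)=\sigma e^{\mu t}(1+t)^{-d/4}$. Define $t'\simeq\ell$ by $S(t')=1/\ell$. We only observe the origin and one neighbor, up to times $O(\ell)$. By locality we may therefore put $\omega_j=0$ for $|j|>\ell^2$, at the cost of an error $o(1)$.

\step{Linear stage}
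The function $w=u^m-m$ satisfies $\dot w=-a\Delta w+\Delta O(w^2)$. The linear part has norm $e^{\mu t}$ on $\ell^\infty$, and the linearized solution is
\[
w_j^{\rm lin}(t)=(-1)^j\sigma e^{\mu t}\sum_i\gamma_{j-i}(at)\,(-1)^i\omega_i .
\]
Here $\gamma$ is the discrete heat kernel, which satisfies $\|\gamma(t)\|_2\simeq(1+t)^{-d/4}$, $\|\gamma(t)\|_\infty\le C(1+t)^{-d/2}$ and $\|\nabla\gamma(t)\|_2\le C(1+t)^{-d/4-1/2}$. Put $y_0:=w_0^{\rm lin}(t')$. With probability tending to one,
\[
\|w^{\rm lin}(t)\|_\infty\le S(t)\log\ell\ \ \text{for }t\le t',\qquad
\big\|\nabla\big((-1)^jw_j^{\rm lin}(t')\big)\big\|_\infty\le\frac{\log\ell}{\ell^{3/2}},\qquad
|y_0|\ge\frac1{\ell\log\ell}.
\]
The first two bounds follow from Hoeffding's inequality and a union bound over integer times and $|j|\le2\ell^2$; more distant sites are negligible by locality. The third follows from the central limit theorem.

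On this event, Duhamel's formula and a continuity argument give $\|w-w^{\rm lin}\|_\infty\le CS(t)^2\log^2\ell$ for $t\le t'$. Hence, for large $\ell$,
\[
|w_j(t')-(-1)^jy_0|\le\ell^{-1/3}|y_0|\qquad\text{for }|j|\le\log^2\ell .
\]

\step{Nonlinear stage}
We restart the clock at $t'$ and replace $w_j$ by $(-1)^jy_0$ for $|j|>\log^2\ell$. For times $O(\log\ell)$ this again costs an error $o(1)$. The lattice has the exact solution $m+(-1)^jy(t)$, where
\[
\dot y=2d\big(\Phi'(m-y)-\Phi'(m+y)\big)=\mu y+O(y^2),\qquad y(0)=y_0 .
\]
By hypothesis, $|y|$ reaches a fixed value larger than $\max\{u_+-m,m-u_-\}$ at some time $t''$, and we have $|y_0|e^{\mu t''}\le C$ and $\int_0^{t''}|y|\,dt\le C$. In particular $t''=O(\log\ell)$.

The distance $r=\sup_j|w_j-(-1)^jy|$ obeys $\dot r\le(\mu+C|y|+Cr)r$. A continuity argument gives $r(t)\le C\ell^{-1/3}|y_0|e^{\mu t}\le C\ell^{-1/3}$ on $[0,t'']$. So with probability tending to one, the origin and its neighbor enter opposite phases, where they remain. Translation invariance now yields $2\Lambda_\sigma(m)\to1$.
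\end{proof}

\section{Control of the later phase transitions}\label{sec:later}

All estimates in this section hold uniformly for every realization of the data in Assumption~\ref{ass:data}. We write $\int$ for $\eps^d$ times the sum over the lattice points of $\T^d$. Length scales are always fixed first, and $\eps$ is then taken sufficiently small.

\subsection{Decay of overshoots}

We define the overshoots and their entropies by
\[
z^+:=(P_\eps-p_+)_+,\qquad z^-:=(p_--P_\eps)_+,
\]
\[
Z^+:=\int_{-\infty}^{U_\eps}(\Phi'(u)-p_+)_+\,du,\qquad Z^-:=\int_{U_\eps}^{\infty}(p_--\Phi'(u))_+\,du .
\]
Since $U_\eps$ is bounded and $\Phi''>0$ outside $I_*$, we have $Z^\pm\simeq(z^\pm)^2$. The localized quantities
\[
\cI_r^\pm(\tau,x):=\int e^{-|\xi-x|/r}Z^\pm(\tau,\xi),\qquad
\cJ_r^\pm(s,x):=\max_{\tau\ge0,\ |\tau-s|\le r^2}\cI_r^\pm(\tau,x)
\]
are bounded and nondecreasing in $r$.

Let $\zeta=e^{-|\xi-x|/(2r)}$. We have $\partial_\tau Z^\pm\le z^\pm\Delta_\eps z^\pm$, and on each edge
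\[
(\zeta_i^2z_i-\zeta_j^2z_j)(z_i-z_j)=(\zeta_iz_i-\zeta_jz_j)^2-z_iz_j(\zeta_i-\zeta_j)^2 .
\]
Summation by parts therefore gives
\begin{equation}\label{cacc}
\partial_\tau\cI_r^\pm\le Cr^{-2}\,\cI_r^\pm-\int|\nabla_\eps(\zeta z^\pm)|^2 .
\end{equation}

For $\kappa>0$ and an integer $M$, we say that $z^\pm$ is \emph{$(\kappa,M)$-screened at $(x,r)$} at a given time if it vanishes on at least a fraction $\kappa$ of every cube of side $r/M$ with center within distance $Mr$ of $x$. The following is a growth lemma in the spirit of De Giorgi and Landis.

\begin{lemma}[Screening]\label{lem:screen}
For each $\kappa>0$ there is $M_0(\kappa)$ with the following property. Let $M\ge M_0$, $r\le1/(8M)$ and $s\ge4r^2$. If $z^\pm$ is $(\kappa,M)$-screened at $(x,r)$ on a subset of $[s-4r^2,s-r^2]$ of measure at least $r^2$, then
\[
\cJ_r^\pm(s,x)\le e^{-M/3}\cJ_{2r}^\pm(s,x).
\]
\end{lemma}

\begin{proof}
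We drop the sign. For $|\tau-s|\le4r^2$, the region $|\xi-x|>Mr$ contributes at most $\beta:=e^{-M/2}\cJ_{2r}$ to $\cI_r$. We cover the remaining region by disjoint cubes of side $r/M$. At screened times, Poincar\'e's inequality on these cubes gives $\int|\nabla_\eps(\zeta z)|^2\ge c\kappa M^2r^{-2}(\cI_r-\beta)$. We insert this into \eqref{cacc} and apply Gronwall's lemma to $\cI_r-\beta$, starting at $s-4r^2$. This yields $\cJ_r\le C(e^{-c\kappa M^2}+e^{-M/2})\cJ_{2r}$.
\end{proof}

By Assumption~\ref{ass:data} there are $r_0,c_0>0$ such that, for every ball $B_0$ of radius $r_0$,
\begin{equation}\label{initialsep}
z^+(0)\not\equiv0\ \text{ on }B_0\quad\Longrightarrow\quad U_\eps(0)\ge u_++c_0\ \text{ on }B_0,
\end{equation}
and symmetrically for $z^-$. If instead $z^\pm(0)$ vanishes on the ball of radius $r_0$ around $x$, then \eqref{cacc} with $r=\sqrt R$ shows for $R<1$ that
\begin{equation}\label{early}
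\cI_R^\pm(\tau,x)\le Ce^{-r_0/\sqrt R}\qquad\text{for }\tau\le5R .
\end{equation}

We now divide $\T^d$ into cubes of side $\rho$ and call their centers \emph{nodes}. Near most nodes, one of the two overshoots is negligible at any given time. This alternative is reminiscent of the Alt--Caffarelli--Friedman inequality \cite{ACF84}.

\begin{lemma}[Separation of the two overshoots]\label{lem:sep}
Let $0<\gamma\le1/4$ and $R=\rho^\gamma$. Call a node $x$ \emph{regular} if
\[
\min\{\cJ_R^+(s,x),\ \cJ_R^-(s,x)\}\le\rho^{d+13}\qquad\text{for all }s\ge0 .
\]
For small $\rho$, the fraction of nodes that are not regular is at most $C(\gamma)/\log(1/\rho)$.
\end{lemma}

\begin{proof}
For $s\le4R$, the inequality holds at every node by \eqref{initialsep} and \eqref{early}. For $s>4R$ we use the scales $r=2^iR\le\sqrt R$ with $i\ge0$, of which there are at least $\frac12\log_2(1/R)$.

Fix $M\ge M_0(1/2)$. Call a scale \emph{bad} for $x$ if the set of times at which neither $z^+$ nor $z^-$ is $(\frac12,M)$-screened at $(x,r)$ has measure larger than $r^2$. At such a time, the ball of radius $2Mr$ around $x$ contains two cubes of side $r/M$, with $P_\eps>p_+$ on half of the first and $P_\eps<p_-$ on half of the second. Let $g$ be the spatial maximal function of $|\nabla_\eps P_\eps|$. The $L^1$ Poincar\'e inequality gives $r\,g(\tau,\xi)\ge c(M)$ whenever $|\xi-x|\le\rho$. For each such $\xi$, the number of bad scales is thus at most
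\[
\sum_rr^{-2}\,\big|\{\tau:r\,g(\tau,\xi)\ge c(M)\}\big|\le C(M)\int_0^\infty g(\tau,\xi)^2\,d\tau .
\]
By the maximal theorem and \eqref{dissipation}, the average of this number over all nodes is at most $C(M)$.

Hence, for all but a fraction $C(M)/\log(1/R)$ of the nodes, at least half of the scales are not bad. Fix such a node and $s>4R$. At each of these scales, Lemma~\ref{lem:screen} applies to one of the two signs. One sign therefore gains the factor $e^{-M/3}$ at least $\frac\gamma8\log_2(1/\rho)$ times, which suffices if $M=M(\gamma)$ is large.
\end{proof}

\subsection{Persistence of the decomposition}

Following Plotnikov's proof of the monotonicity of phase fractions \cite{Plo94}, we approximate the phase indicators by entropies. Fix $\bar u\in\Theta_0$, set $\delta:=\rho^6$, and define
\[
E_+(u):=\frac1{c_+}\int_{-\infty}^u(\Phi'(v)-p_++\delta)_+\,dv,\qquad
E_-(u):=\frac1{c_-}\int_u^\infty(p_-+\delta-\Phi'(v))_+\,dv,
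\]
where $c_\pm$ are chosen such that $E_\pm(\bar u)=1$. On $I_{**}$, the function $E_+$ approximates the indicator of $\{u>u_-\}$, and $E_-$ that of $\{u<u_+\}$. We put $E_0:=\min\{E_+,E_-\}$.

Since $\Phi'''(u_\pm)\ne0$, we have $c_\pm\simeq\delta^{3/2}$ and, with constants independent of $\delta$,
\begin{equation}\label{E0}
c\,\mathbf 1_{I_*}\le E_0\le\mathbf 1_{\{\dist(\cdot,I_*)\le C\sqrt\delta\}},\qquad\max\{E_+,E_-\}\ge1 .
\end{equation}
The associated fluxes are $G_+(p)=(p-p_++\delta)_+^2/(2c_+)$ and $G_-(p)=(p_-+\delta-p)_+^2/(2c_-)$. Using $\Phi''(v_\pm)>0$ we find
\begin{equation}\label{Ebound}
\big(E_\pm(U_\eps)-1\big)_++G_\pm(P_\eps)\le C\delta^{-3/2}(\delta^2+Z^\pm).
\end{equation}

Choose a nonnegative $\psi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. For each node $x$ let
\[
\psi_x(\xi):=\rho^{-d}\psi\big((\xi-x)/\rho\big),\qquad f_\pm(\tau,x):=\int\psi_x\,E_\pm\big(U_\eps(\tau)\big).
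\]
We call $x$ \emph{$\pm$-active} at time $\tau$ if $\cI_\rho^\pm(\tau,x)\ge\rho^d\delta^2=\rho^{d+12}$, and \emph{active} if this holds for some sign. Whenever $x$ is not $\pm$-active, \eqref{Ebound} and Lemma~\ref{lem:entropy} give
\begin{equation}\label{inactive}
\int\psi_x\big(E_\pm(U_\eps)-1\big)_+\le C\rho^3,\qquad\partial_\tau f_\pm(\tau,x)\le C\rho .
\end{equation}

The next result says that almost all nodes which are not in a pure phase have never been active. Its proof uses local entropy averages, as in \cite{HS12}.

\begin{proposition}[Overshoots do not enter mixtures]\label{prop:mix}
Let $\theta\in(0,1)$ and $\tau_\fin<\infty$. There are arbitrarily small $\rho$ such that the following holds for all small $\eps$ and every $\tau_0\le\tau_\fin$. At most a fraction $2\theta$ of the nodes $x$ satisfy $\min_\pm f_\pm(\tau_0,x)\ge\theta$ and are active at some time in $[0,\tau_0]$.
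\end{proposition}

\begin{proof}
We choose the parameters in the following order: a large integer $M=M(\theta)$, then $L:=240dM^2$, then a small $\gamma$, and finally $\rho=L^{-q}$ with a large integer $q$. Let $R=\rho^\gamma$.

Suppose the claim fails. By Lemma~\ref{lem:sep}, the set $B$ of regular nodes with both properties has at least $\theta\rho^{-d}$ elements. For $x\in B$, let $s_x\le\tau_0$ be the last time at which $x$ is active, and let $k_x:=\lfloor s_x/R^2\rfloor$. These labels take at most $\rho^{-3\gamma}$ values.

\step{Earlier nodes screen later ones}
Let $x\in B$ be $+$-active at $s_x$; the other sign is symmetric. Regularity forces $\cJ_R^-(s_x,x)\le\rho^{d+13}$. For $|y-x|\le R$ we have $\cI_\rho^-(\tau,y)\le e\,\cI_R^-(\tau,x)$, so no such node $y$ is $-$-active while $|\tau-s_x|\le R^2$.

If in addition $y\in B$ and $k_y\le k_x$, then $s_y<s_x+R^2$. Hence $y$ is not $-$-active at any time between $s_x-R^2$ and $\tau_0$, and \eqref{inactive} gives
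\begin{equation}\label{shield}
f_-(\tau,y)\ge\theta/2\qquad\text{for }\max\{0,s_x-R^2\}\le\tau\le\tau_0 .
\end{equation}
This implies $s_x\ge R^2$. Otherwise \eqref{early} and \eqref{initialsep} would give $f_-(0,x)=0$, contradicting \eqref{shield} for $y=x$.

Finally, $E_-(U_\eps)$ vanishes where $z^+>0$. By \eqref{shield} and \eqref{inactive}, at each time in $[s_x-R^2,s_x]$ the function $z^+$ therefore vanishes on a set of measure at least $c\theta\rho^d$ within distance $\rho$ of $y$.

\step{Equidistribution of earlier nodes}
Let $X$ be uniformly distributed in $B$, let $K:=k_X$, and let $Q_i$ be the $L$-adic cube of side $L^{-i}$ that contains $X$. Denote by $\pi_i$ the conditional law of $(K,Q_{i+1})$ given $Q_i$. Denote by $\bar\pi_i$ the product of its first marginal with the uniform law on the $L^d$ children of $Q_i$.

With $\mathsf S$ the Shannon entropy, the expected relative entropy of $\pi_i$ with respect to $\bar\pi_i$ equals $d\log L-\mathsf S(Q_{i+1}\mid K,Q_i)$. By the chain rule, the sum of these nonnegative numbers over $0\le i<q$ is
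\[
\log\rho^{-d}-\mathsf S(X\mid K)\le\log(1/\theta)+3\gamma q\log L .
\]
Now choose $i$ uniformly from $q/2\le i<q$, independently of $X$, and consider the following events.
\begin{enumerate}
\item[(a)] The total variation distance between $\pi_i$ and $\bar\pi_i$ is at most $L^{-d}/20$.
\item[(b)] At least a fraction $\theta/10$ of the nodes in $Q_i$ belong to $B$.
\item[(c)] At least a fraction $1/10$ of the nodes $y\in B\cap Q_i$ satisfy $k_y\le K$.
\item[(d)] The distance from $Q_{i+1}$ to $\partial Q_i$ is at least $6M^2L^{-i-1}$.
\end{enumerate}
For small $\gamma$ and large $q$, the inequalities of Pinsker and Markov show that (a) fails with probability at most $1/10$. The same bound holds for (b), since $\#B\ge\theta\rho^{-d}$, and for (c), by conditioning on $Q_i$. At most a fraction $1/20$ of all children violate (d), so the probability that (a) holds and (d) fails is at most $1/10$.

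Hence there is $x\in B$ for which (a)--(d) hold for at least $q/5$ values of $i$. For each such $i$, properties (a)--(c) show that in \emph{every} child of $Q_i$, at least a fraction $\theta/200$ of the nodes $y$ belong to $B$ and satisfy $k_y\le k_x$.

\step{Conclusion}
We may assume that this node $x$ is $+$-active at $s_x$. For each of the above $i$, put $r=4ML^{-i-1}$, so that $\rho\le r\le L^{-i}\le R/2$. By (d), every cube of side $r/M$ with center within distance $Mr$ of $x$ lies in $Q_i$. It contains a child of $Q_i$ together with the $\rho$-neighborhood of that child. By the first step, $z^+$ is therefore $(c\theta^2,M)$-screened at $(x,r)$ throughout $[s_x-4r^2,s_x]$, with $c$ independent of $M$.

If $M\ge M_0(c\theta^2)$, Lemma~\ref{lem:screen} applies at all these scales and gives
\[
L^{-(d+12)q}\le\cJ_\rho^+(s_x,x)\le Ce^{-Mq/15}.
\]
For large $q$ this is impossible, provided we have also chosen $M>15(d+12)\log(240dM^2)$.
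\end{proof}

\begin{corollary}[The spinodal fraction does not grow]\label{cor:growth}
With $\theta$, $\rho$ and $\eps$ as in Proposition~\ref{prop:mix}, we have
\[
\int E_0\big(U_\eps(\tau_0)\big)\le\int E_0\big(U_\eps(\tau_1)\big)+C(\theta+\rho)\qquad\text{for }0\le\tau_1\le\tau_0\le\tau_\fin .
\]
\end{corollary}

\begin{proof}
We split the integral using $\rho^d\sum_x\psi_x=1$. Since $E_0\le1$ and $E_0\le E_\pm$, the exceptional nodes and those with $\min_\pm f_\pm(\tau_0,x)<\theta$ contribute at most $C\theta$. The remaining nodes are inactive on $[0,\tau_0]$. For them, \eqref{E0} and \eqref{inactive} show that $\int\psi_xE_0(U_\eps)$ differs from $f_++f_--\int\psi_x$ by $O(\rho^3)$, and that the latter quantity grows by at most $C\rho$.
\end{proof}

\section{Justification of the macroscopic model}\label{sec:limit}

We now prove Main results~\ref{res:2} and~\ref{res:3}. Fix a realization for which \eqref{lln} holds, and pass to a subsequence along which $U_\eps$ generates a Young measure $\nu$. We write $\langle F\rangle$ for $\int F\,d\nu$. With the constant from \eqref{E0}, let
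\[
e_{T,\rho}(\xi):=\PP\Big(\dist\big(u_0^{U_\ini(\xi)}(T),I_*\big)\le C\sqrt\delta\Big).
\]
By \eqref{infinite} and dominated convergence,
\begin{equation}\label{error}
\lim_{\rho\to0}\int_{\T^d}e_{T,\rho}\,d\xi\le C(\log T)^{-1/5}.
\end{equation}
The monotonicity in Proposition~\ref{prop:layer} also gives, for $m=U_\ini(\xi)$,
\begin{equation}\label{layerfractions}
\EE\min\big\{E_+(u_0^m(T)),1\big\}\le\lambda_\ini+e_{T,\rho},\qquad
\EE\min\big\{E_-(u_0^m(T)),1\big\}\le1-\lambda_\ini+e_{T,\rho}.
\end{equation}

\subsection{Compactness}

\begin{proposition}[Two-phase structure]\label{prop:compact}
Estimate \eqref{permanent} holds, and $\nu(I_*)=0$ almost everywhere. Moreover, $P_\eps$ converges strongly in $L^2$ to a function $P$ with $\nabla P\in L^2$, and $\nu$ has the form \eqref{young}.
\end{proposition}

\begin{proof}
\step{Absence of the unstable phase}
Corollary~\ref{cor:growth} with $\tau_1=\eps^2T$ and \eqref{lln} yield
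\[
\limsup_{\eps\to0}\ \sup_{\eps^2T\le\tau\le\tau_\fin}\int E_0\big(U_\eps(\tau)\big)\le\int_{\T^d}e_{T,\rho}\,d\xi+C(\theta+\rho)
\]
along the full sequence. Since $E_0$ is continuous, the same bound holds for the space-time average of $\langle E_0\rangle$. We use $E_0\ge c\mathbf 1_{I_*}$ and let first $\rho\to0$ and then $\theta\to0$. By \eqref{error} this proves \eqref{permanent}, and $T\to\infty$ gives $\nu(I_*)=0$.

\step{Commutation relation}
We use compensated compactness as in \cite{Plo94}. For an entropy pair with $G\in C^1$, the function $\partial_\tau\eta(U_\eps)-\Delta_\eps G(P_\eps)$ is nonpositive and has a bounded integral, so it is bounded in $L^1$. Every spatial mollification of $\eta(U_\eps)$ is thus bounded in $BV$ and compact in $L^2$. For Lipschitz $g$, estimate \eqref{dissipation} shows that $g(P_\eps)$ is uniformly close in $L^2$ to its spatial mollifications. Therefore
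\begin{equation}\label{commute}
\langle\eta\cdot g\circ\Phi'\rangle=\langle\eta\rangle\,\langle g\circ\Phi'\rangle .
\end{equation}
By approximation, at almost every point this holds for all entropy pairs and all Lipschitz $g$.

\step{Reduction of the Young measure}
Fix such a point with $\nu(I_*)=0$. Suppose first that the support of the image of $\nu$ under $\Phi'$ contains some $\bar p\in(p_-,p_+)$. Choose
\[
G'=\frac1{s_0(\bar p)-s_-(\bar p)}\ \text{ on }(\bar p,\infty),\qquad
G'=-\frac1{s_+(\bar p)-s_0(\bar p)}\ \text{ on }(-\infty,\bar p),
\]
and normalize $\eta(s_-(\bar p))=0$. Then $\eta\ge0$, and $\eta$ vanishes exactly at $s_\pm(\bar p)$. We let $g\ge0$ concentrate at $\bar p$ in \eqref{commute}. Since $\nu(I_*)=0$, this gives $\langle\eta\rangle=0$, so $\nu$ is carried by $\{s_\pm(\bar p)\}$.

If there is no such $\bar p$, then $\nu$ is carried by $\R\setminus(v_-,v_+)$, where $\Phi'$ is strictly increasing. Equation \eqref{commute} with $\eta(u)=u$ and $g(p)=p$ then forces $\nu$ to be a Dirac mass.

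In both cases $\Phi'$ is constant $\nu$-almost everywhere. This proves the strong convergence and \eqref{young}, with $\lambda=1$ where $P\ge p_+$ and $\lambda=0$ where $P\le p_-$. The bound on $\nabla P$ follows from \eqref{dissipation}.
\end{proof}

Because the unstable branch is not charged, this argument does not need the nondegeneracy condition of \cite{NCP91,Plo94}, which fails for the cubic; compare \cite{PP23}.

\subsection{Identification of the limit}

\begin{proof}[Proof of Main result~\ref{res:2}]
\step{Balance laws and flow rule}
Passing to the limit in \eqref{lattice} and using \eqref{lln} with $T=0$, we obtain $\partial_\tau U=\Delta P$ and $U(0)=U_\ini$. Lemma~\ref{lem:entropy} gives
\begin{equation}\label{limitentropy}
\partial_\tau\langle\eta\rangle\le\Delta G(P)\qquad\text{for all entropy pairs}.
\end{equation}
On an open set where $P\le p_+$, we have $0\le G_+(P)\le C\sqrt\delta$, and $\langle E_+\rangle\to\lambda$ boundedly as $\delta\to0$. Hence $\partial_\tau\lambda\le0$ there. The other half of \eqref{flow} follows in the same way from $E_-$.

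\step{Initial phase fraction}
Let $\varphi\ge0$ be smooth and supported in $\{U_\ini+\sigma<v_+\}$. For $m+\sigma<v_+$ we have $u_0^m\le v_+$ and thus $E_+(u_0^m)\le1+C\sqrt\delta$. We integrate the lattice entropy inequality for $E_+$ from $\eps^2T$ to $\tau$. With \eqref{lln}, \eqref{layerfractions} and $\lambda\le\langle E_+\rangle$ we obtain, for almost every $\tau$,
\[
\int_{\T^d}\varphi\,\lambda(\tau)\,d\xi\le\int_{\T^d}\varphi\,\big(\lambda_\ini+e_{T,\rho}+C\sqrt\delta\big)\,d\xi+C(\varphi,\rho)\,\tau .
\]
Now let $\tau\to0$ outside a null set, then $\rho\to0$, and then $T\to\infty$. Every weak-$*$ accumulation point of $\lambda(\tau)$ is thus at most $\lambda_\ini$ on $\{U_\ini+\sigma<v_+\}$. On the complement we have $U_\ini-\sigma>u_+$ and $\lambda_\ini=1$, so the bound holds everywhere. The reverse inequality is symmetric. Therefore $\lambda(0+)=\lambda_\ini$ as an essential weak-$*$ limit.

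\step{No new mixtures}
Fix $T$, $\theta$ and $\rho$ as in Proposition~\ref{prop:mix}, and write $[h]_x:=\int_{\T^d}\psi_xh\,d\xi$. The functions $f_\pm(\cdot,x)$ are bounded, and their derivatives are bounded from above uniformly in $\eps$. Along a further subsequence they therefore converge almost everywhere. Their limits are $[\langle E_+\rangle]_x\ge[\lambda]_x$ and $[\langle E_-\rangle]_x\ge1-[\lambda]_x$.

For nodes that are inactive up to time $\tau$, we use \eqref{inactive} to compare $f_\pm(\tau,x)$ with $f_\pm(\eps^2T,x)$, and then apply \eqref{lln} and \eqref{layerfractions}. Proposition~\ref{prop:mix} thus shows that, for almost every $\tau$, all but a fraction $2\theta$ of the nodes satisfy
\[
\min\Big\{[\lambda]_x,\ 1-[\lambda]_x,\ \big|[\lambda-\lambda_\ini]_x\big|\Big\}\le\theta+[e_{T,\rho}]_x+C\rho .
\]
We average over nodes and time, and let $\rho\to0$, $\theta\to0$ and $T\to\infty$ in this order. This gives $\min\{\lambda,1-\lambda,|\lambda-\lambda_\ini|\}=0$ almost everywhere, which is \eqref{threevalues}.

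\step{Uniqueness without moving interfaces}
If the data lie in $I_{**}$, then $p_-\le P\le p_+$ everywhere, and \eqref{flow} gives $\lambda\equiv\lambda_\ini$. Let $(P,\lambda)$ and $(\tilde P,\tilde\lambda)$ be two solutions of the balance law in \eqref{limit} with the same $U_\ini$, with $P,\tilde P\in[p_-,p_+]$, and with time-independent phase fractions. Since $s_\pm'\ge c$, we have
\[
\frac12\frac d{d\tau}\|U-\tilde U\|_{H^{-1}}^2=-\int_{\T^d}(U-\tilde U)(P-\tilde P)\,d\xi\le-c\|P-\tilde P\|_{L^2}^2+C\|\lambda-\tilde\lambda\|_{L^1}.
\]
Integration in time yields
\begin{equation}\label{stability}
\int_0^{\tau_\fin}\|P-\tilde P\|_{L^2}^2\,d\tau\le C\|\lambda-\tilde\lambda\|_{L^1}.
\end{equation}
In particular the limit is unique, and the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Main result~\ref{res:3}]
For the cubic we have $u_\pm=\pm1/\sqrt3$ and
\[
\Phi'(m+y)-\Phi'(m-y)=2y\,(y^2+3m^2-1).
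\]
The hypothesis of Proposition~\ref{prop:half} thus reads $(|m|+1/\sqrt3)^2<1-3m^2$, which is equivalent to $|m|<1/\sqrt{12}$. Hence $\Lambda_\sigma(U_\ini)\to\frac12$ in $L^1$ as $\sigma\to0$.

Let $\tilde U$ solve $\partial_\tau\tilde U=\Delta\tilde P$ with $\tilde P=2\tilde U-8\tilde U^3$ and $\tilde U(0)=U_\ini$. This equation is uniformly parabolic on the range of $U_\ini$, and $\tilde U$ stays in that range. Since $\tilde P=\Phi'(-2\tilde U)$ and $-2\tilde U\in\Theta_0$, we have $s_0(\tilde P)=-2\tilde U$. The three roots of $u^3-u=\tilde P$ sum to zero, so $\tilde U=\frac12s_-(\tilde P)+\frac12s_+(\tilde P)$.

We may therefore apply \eqref{stability} with $\tilde\lambda=\frac12$. This gives $P\to\tilde P$ in $L^2$ as $\sigma\to0$, and hence $U\to\tilde U$ in $L^2$.
\end{proof}

\end{document}
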